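\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Fluctuations of eigenvalues of random band matrices:\\ optimal rate of convergence and minimal moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear eigenvalue statistics of $n\times n$ random band matrices whose bandwidth satisfies only $b\to\infty$, $b/n\to0$. Shcherbina proved the central limit theorem (CLT) in this regime for entries with $4+\varepsilon$ moments and test functions of Sobolev regularity $s>2$. We find the optimal rate in this theorem. For smooth nondegenerate test functions and entries with six moments, possibly discrete, a one-term Edgeworth expansion holds with the error $O((nb)^{-1/2})$. Between four and six moments we obtain a larger explicit error. Both errors are attained. We also show that the original theorem holds for $s>3/2$ under a finite fourth moment, and that this moment is necessary for its normalization. After normalization by the standard deviation, two moments suffice for smooth test functions. For entries with tail index in $(2,4)$ we compute the new limiting variance.
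\end{abstract}

\section{Introduction and main results}

Let $w_{ij}=w_{ji}$, $1\le i\le j\le n$, be independent copies of a real random variable $w$, and let
\begin{equation}\label{model}
M_{ij}=s_{ij}^{1/2}w_{ij},\qquad s_{ij}=b^{-1}u((i-j)/b),\qquad Ew=0,\quad Ew^2=1 .
\end{equation}
The profile $u\ge0$ is even, bounded, piecewise continuous, continuous at $0$ and compactly supported, and $\int u=1$. All limits in $n$ are taken along an arbitrary sequence with
\begin{equation}\label{lim}
b\to\infty,\qquad b/n\to0 .
\end{equation}
For a real test function $\varphi$ we put
\[
\mathcal N_n[\varphi]=\Tr\varphi(M),\quad \mathcal N_n^\circ=\mathcal N_n-E\mathcal N_n,\quad
\sigma_n^2=\Var\mathcal N_n,\quad
\Delta_n=\sup_x|P\{\mathcal N_n^\circ\le x\sigma_n\}-\mathsf N(x)|,
\]
where $\mathsf N$ is the standard normal distribution function.

The limiting eigenvalue density of $M$ is the semicircle density $\rho_{sc}$ on $[-2,2]$, see \cite{MKP}. Gaussian fluctuations of $\sqrt{b/n}\,\mathcal N_n^\circ$ were established in \cite{LS,JSS} for $b\gg n^{1/2}$. Shcherbina \cite{S15} covered the whole regime (\ref{lim}), assuming that $E|w|^{4+\varepsilon}<\infty$ and that $\varphi$ belongs to the Sobolev space $\mathcal H_s$ with $s>2$. Her theorem gives no rate.

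Later Adhikari, Jana and Saha \cite{AJS} obtained the rate $O(n^{-1/2})$, in total variation, for polynomials of the unnormalized band matrix. They assume that $b\ge\log n$ and that $w$ is symmetric and is a smooth function of a Gaussian variable. More is known for Wigner matrices. Bao and He \cite{BH} proved, assuming all moments, that the rate is $n^{-1/2+\varepsilon}$ or $n^{-1+\varepsilon}$, according to whether the third moment of the diagonal entries contributes. Benaych-Georges and Maltsev \cite{BM} proved a CLT for traces of resolvents when the tail index of the entries lies in $(2,4)$.

In this paper we determine the rate for band matrices, without $\varepsilon$-losses, and we reduce the moment assumption to (\ref{model}).

We use the norm $\|\varphi\|_s^2=\int(1+2|k|)^{2s}|\widehat\varphi(k)|^2dk$ on $\mathcal H_s$. For noninteger $r>0$, let $\Lambda_r$ be the class of functions whose derivatives of orders $0,\dots,[r]$ lie in $L^1\cap L^\infty$ and satisfy
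\[
\|\varphi^{([r])}(\cdot+h)-\varphi^{([r])}\|_{L^p}\le C|h|^{r-[r]},\qquad p=1,\infty .
\]
It contains all compactly supported functions of the H\"older class $C^r$. Set
\begin{gather*}
a_k=\frac2\pi\int_0^\pi\varphi(2\cos\theta)\cos k\theta\,d\theta,\qquad
V_0[\varphi]=\frac{u(0)}4a_1^2+\frac12\sum_{k\ge3}k\,u^{*k}(0)\,a_k^2,\\
V[\varphi]=V_0[\varphi]+\frac{Ew^4-1}2\,a_2^2\int u^2\ \in[0,\infty].
\end{gather*}
Here $u^{*k}$ is the $k$-fold convolution and $0\cdot\infty=0$. In \cite{S15} the limiting variance is written as an integral, with different printed constants. We derive our formula independently; it can be checked on $\Tr M$ and $\Tr M^2$.

\begin{theorem}\label{t:rate}
Let $Ew^4<\infty$, let $\varphi\in\Lambda_r$ with $r>5$, and assume that $V[\varphi]>u(0)a_1^2/4$. Put
\[
m_b=E\{w^4\min(w^2,b)\},\qquad
\gamma_n=\frac{Ew^3}{\sigma_n^3}\Big(\frac{u(0)}b\Big)^{3/2}\sum_{i=1}^n\big(E\varphi'(M)_{ii}\big)^3 .
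\]
Then, for all large $n$,
\begin{equation}\label{edge}
\sup_x\Big|P\{\mathcal N_n^\circ\le x\sigma_n\}-\mathsf N(x)-\frac{\gamma_n}6(1-x^2)\mathsf N'(x)\Big|\le \frac{Cm_b}{\sqrt{nb}},
\end{equation}
and $\sqrt n\,\gamma_n\to\gamma:=Ew^3\,(a_1/2)^3(u(0)/V[\varphi])^{3/2}$. In particular:

(a) if $E|w|^5<\infty$, then $\sqrt n\,\Delta_n\to|\gamma|/(6\sqrt{2\pi})$;

(b) if $Ew^6<\infty$ and $u(0)Ew^3=0$, then $\Delta_n=O((nb)^{-1/2})$.
\end{theorem}

Note that $nb$ is the order of the number of independent entries, while $\sigma_n^2$ has the order $n/b$ and may diverge arbitrarily slowly. If $u(0)>0$ and $|w|$ is not constant, the condition on $V[\varphi]$ excludes only the functions which are affine on $[-2,2]$. The error in (\ref{edge}) cannot be improved in general.

\begin{theorem}\label{t:sharp}
In the following two cases $\gamma_n=0$ and $\Delta_n\asymp m_b/\sqrt{nb}$.

(a) $u=\mathbf 1_{[-1/2,1/2]}$, $P\{w=0\}=1/2$, $P\{w=\sqrt2\}=P\{w=-\sqrt2\}=1/4$, $\varphi\in C_0^\infty$ equals $x^2$ on $[-4,4]$, and $b/\log n\to\infty$. Here $\Delta_n\asymp(nb)^{-1/2}$.

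(b) $w$ is symmetric, $P\{|w|>t\}\sim ct^{-\alpha}$ with $c>0$ and $4<\alpha<6$, and $\varphi(x)=(1+x^2)^{-1}$. Here $\Delta_n\asymp n^{-1/2}b^{(5-\alpha)/2}$.
\end{theorem}

Without the fourth moment, single large entries contribute to the variance. The effect of an entry equal to $x$ is described by the even continuous function
\begin{equation}\label{Phi}
\Phi(x)=\begin{cases}\sum_{k\ge1}a_{2k}x^{2k},&|x|\le1,\\
\varphi(x+x^{-1})+\varphi(-x-x^{-1})-a_0-\Phi(x^{-1}),&|x|>1.\end{cases}
\end{equation}
The natural scale of the variance becomes $d_n=(n/b)E\{w^2\min(w^2,b)\}$.

\begin{theorem}\label{t:two}
Assume only (\ref{model}) and (\ref{lim}), and let $\varphi\in\mathcal H_s$, $s>3/2$.

(i) We have
\[
\sigma_n^2=\frac nbV_0[\varphi]+\sum_{i<j}\Var\Phi(M_{ij})+o(d_n),\qquad \liminf\frac bn\sigma_n^2\ge V[\varphi].
\]

(ii) If $\varphi\in\Lambda_r$ with $r>2$, then $\Delta_n\le C/\sigma_n$. Hence $\Delta_n\to0$ whenever $V[\varphi]>0$.

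(iii) If $\liminf\sigma_n^2/d_n>0$, then $\Delta_n\to0$ without further smoothness assumptions.
\end{theorem}

\begin{corollary}\label{cor}
Let $\varphi\in\mathcal H_s$, $s>3/2$.

(a) If $Ew^4<\infty$, then $(b/n)\sigma_n^2\to V[\varphi]$, and $\sqrt{b/n}\,\mathcal N_n^\circ$ converges in law to the centered normal variable with variance $V[\varphi]$.

(b) If $Ew^4=\infty$, $\varphi\in\Lambda_r$ with $r>2$, and $a_2\ne0$, then $\sqrt{b/n}\,\mathcal N_n^\circ$ is not tight.

(c) If $P\{|w|>t\}\sim ct^{-\alpha}$ with $c>0$ and $2<\alpha<4$, then $(nb^{1-\alpha/2})^{-1/2}\mathcal N_n^\circ$ converges in law to the centered normal variable with variance
\[
\frac{c\alpha}2\int u^{\alpha/2}\int_0^\infty\frac{\Phi^2(x)}{x^{\alpha+1}}dx .
\]
This variance is positive unless $\varphi$ is odd.
\end{corollary}

Part (a) contains the main theorem of \cite{S15}. We do not claim that the smoothness exponents $3/2$, $2$ and $5$ are optimal. For odd $\varphi$ and $Ew^4=\infty$, Theorem \ref{t:two}(ii) gives the CLT, but we do not identify the asymptotics of $\sigma_n$.

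The proofs use several known ideas. The covariance identity with random subsets and the use of second differences are due to Chatterjee \cite{C08,C09}. The monotonicity argument in Section \ref{s:two} is due to Shao and Zhang \cite{SZ}; see also \cite{ERTZ}. The differential equation for the characteristic function goes back to Tikhomirov \cite{T}. Lemma \ref{l:var} adapts an estimate of \cite{S11}, and the relation between cycles and Chebyshev polynomials appears, for example, in \cite{AZ}. Our main technical point is Lemma \ref{l:K}, which bounds the second differences of $\Tr\varphi(M)$ for \emph{every} value of $M$. Because of it we need no local law and no bound on $\|M\|$.

Section 2 contains the normal approximation and the proofs of Theorems \ref{t:rate} and \ref{t:sharp}. Section 3, which does not use these results, contains the computation of the variance. The lemmas stated in Section 2.1 are proved in Section 4.

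\section{Proof of CLT}

\subsection{Strategy of the proof}

Constants may depend on $u$, $\varphi$ and the law of $w$. We write $\sigma=\sigma_n$ and $Z^\circ=Z-EZ$. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. We use the standard inequalities
\begin{equation}\label{std}
\begin{gathered}
|\Tr f(M+B)-\Tr f(M)|\le\min\{\|f'\|_{L^1}\operatorname{rank}B,\ \|f'\|_{L^\infty}\|B\|_1\},\\
\|f(M+B)-f(M)\|_2\le\|f'\|_{L^\infty}\|B\|_2 .
\end{gathered}
\end{equation}

We regard $F=\Tr\varphi(M)$ as a bounded function of the independent variables $\xi_e=M_{ij}$, where $e=(i,j)$, $i\le j$, $s_{ij}>0$. Let $\mu_e$ be the law of $\xi_e$, and let $E_e$ be the averaging over $\xi_e$. A superscript $e$ means that $\xi_e$ is replaced by $0$. A \emph{move} $\omega=(e,x)$ replaces $\xi_e$ by $x$, and $\xi^\omega$ denotes the result. A second move is always written as $\omega'=(f,y)$. Put
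\[
D_\omega Z=Z(\xi^\omega)-Z(\xi),\qquad \nabla_\omega Z=Z(\xi^\omega)-E_eZ .
\]
We use two measures on the set of moves:
\[
\nu=\sum_e\delta_e\otimes\mu_e,\qquad \nu_\xi=\sum_e\chi_e\,\delta_e\otimes\mu_e,\qquad
\chi_e=\frac{\mathbf 1\{|w_e|\le2\}}{P\{|w|\le2\}} .
\]
Thus $\nu_\xi$ moves only those entries which are currently small. We have $E\chi_e=1$ and $\chi_e\le4/3$.

The variable $\nabla_\omega Z$ does not depend on $\xi_e$. It is obtained from $D_\omega Z$ by subtracting the mean in $x$, which is an orthogonal projection both in $L^2(\nu)$ and in $L^2(\nu_\xi)$. If $Z=\sum_SZ_S$ is the Hoeffding decomposition, then $\nabla_\omega Z=\sum_{S\ni e}Z_S(\xi^\omega)$. This gives the Efron--Stein inequality in the form
\begin{equation}\label{ES}
\Var Z\le\sum_S|S|E|Z_S|^2\le\mathcal E(Z):=E\int|D_\omega Z|^2d\nu_\xi\le\frac83\sum_S|S|E|Z_S|^2 .
\end{equation}

Choose $p$ uniformly in $[0,1]$, and include each $e$ in a set $I$ independently with probability $p$. Let $\langle\cdot\rangle$ be the average over $p$ and $I$, and define
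\begin{equation}\label{Y}
X^I_\omega=E\{\nabla_\omega F\,|\,\xi_I\},\qquad Y_\omega=\langle X^I_\omega\rangle=\sum_{S\ni e}|S|^{-1}F_S(\xi^\omega).
\end{equation}
Both variables are independent of $\xi_e$ and have mean zero in $x$. By the orthogonality of the Hoeffding components,
\begin{gather}
E\{F^\circ Z\}=E\int Y_\omega\nabla_\omega Z\,d\nu=E\int Y_\omega D_\omega Z\,d\nu_\xi,\label{cov}\\
\Big\langle E\int(X^I_\omega)^2d\nu\Big\rangle=\sigma^2,\qquad\int\big(EY_\omega^2+\mathcal E(Y_\omega)\big)d\nu\le C\sigma^2 .\label{XY}
\end{gather}

We shall apply (\ref{cov}) with $Z$ a function of $F$. The resulting integrals concentrate because of the following bounds on the symmetric kernel
\[
K(\omega,\omega')=\mathbf 1_{e\ne f}\,D_\omega D_{\omega'}F .
\]
Its operator norm in $L^2(\nu_\xi)$ is denoted by $\|K\|$.

\begin{lemma}\label{l:K}
The following bounds hold for every $\xi$.

(a) If $\varphi\in\Lambda_r$, $r>2$, then for all $\omega$
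\[
|D_\omega F|\le C,\qquad \|K\|\le C,\qquad\int K^2(\omega,\omega')\,\nu_\xi(d\omega')\le C .
\]

(b) Let $Ew^4<\infty$ and $r>5$, and put $\theta_\omega=\min(|x|+b^{-1/2},1)$. Then $\|K\|\le C/b$, and for $\chi_e\ne0$
\[
\int K^2(\omega,\omega')\,\nu_\xi(d\omega')\le \frac{C\theta_\omega^2}b,\qquad
\int K^2(\omega,\omega')\theta_{\omega'}^2\,\nu_\xi(d\omega')\le\frac{Cm_b\theta_\omega^2}{b^2}.
\]
\end{lemma}

\begin{lemma}\label{l:first}
Under the assumptions of Theorem \ref{t:rate}, let $e=(i,j)$, $i<j$, and $h_e=\varphi'(M^e)_{ij}$. Then $Eh_e^4\le Cb^{-2}$. If $U_\omega$ is $\chi_eD_\omega F$, or $\nabla_\omega F$, or an average of conditional expectations of $\nabla_\omega F$, then
\[
E\Big(\int U_\omega^2\,d\mu_e\Big)^2\le Cb^{-4},\qquad E\int|U_\omega|^3d\mu_e\le Cm_bb^{-3}.
\]
\end{lemma}

\begin{lemma}\label{l:var}
Let $s>3/2$, and let $\mathcal B_R$ be the $\sigma$-algebra generated by all $w_e\mathbf 1\{|w_e|>R\}$. Then for large $b$, with $C$ independent of $\varphi$,
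\[
\Var F\le Cd_n\|\varphi\|_s^2,\qquad \Var\{F|\mathcal B_R\}\le CR^2\frac nb\|\varphi\|_s^2 .
\]
\end{lemma}

\subsection{CLT under two moments}\label{s:two}

We prove parts (ii) and (iii) of Theorem \ref{t:two}. Let $\varphi\in\Lambda_r$, $r>2$. We first show that
\begin{equation}\label{VG}
\Var\Gamma\le C\sigma^2,\qquad\text{where}\quad\Gamma=\int Y_\omega D_\omega F\,d\nu_\xi,\quad E\Gamma=\sigma^2 .
\end{equation}
We have $\Gamma=\langle\Gamma_I\rangle$ with $\Gamma_I=\int X^I_\omega\nabla_\omega F\,d\nu_\xi$. Put
\[
Q_I=E\{\Gamma_I|\xi_I\}=\int(X^I_\omega)^2d\nu_I,\qquad\nu_I=E\{\nu_\xi|\xi_I\}.
\]
If $f\notin I$, the move $\omega'$ does not change $X^I$, and
\[
D_{\omega'}\Gamma_I=(KX^I)(\omega')+(D_{\omega'}\chi_f)\int X^I\,\nabla F\,d\mu_f .
\]
The last term is at most $C\|X^I\|_{L^2(\mu_f)}$ in absolute value. We apply (\ref{ES}) conditionally on $\xi_I$ and use Lemma \ref{l:K}(a). This gives $E(\Gamma_I-Q_I)^2\le CE\int(X^I)^2d\nu$. By (\ref{XY}), $E(\Gamma-\langle Q_I\rangle)^2\le C\sigma^2$.

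It remains to bound $\mathcal E(\langle Q_I\rangle)$. For $f\notin I$ we have $D_{\omega'}Q_I=0$, while for $f\in I$
\[
D_{\omega'}Q_I=2E\{(KX^I)(\omega')|\xi_I\}+(D_{\omega'}\chi_f)\int(X^I)^2d\mu_f+q_I(\omega'),
\]
where $q_I(\omega')=\int(D_{\omega'}X^I_\omega)^2\nu_I(d\omega)$. For such $f$ the weight $\chi_f$ is a function of $\xi_I$. Hence, by Jensen's inequality, the first two terms contribute at most $C\sigma^2$, as before.

Let $q_p$ be the average of $q_I$ at fixed $p$. Jensen's inequality and Lemma \ref{l:K}(a) give $q_p\le C$. Therefore
\[
\langle q_I\rangle^2=2\int_0^1q_p\int_p^1q_{p'}\,dp'dp\le C\int_0^1(1-p)q_p\,dp .
\]
By (\ref{ES}), $E\int q_p\,d\nu_\xi\le C\sum_S|S|(|S|-1)p^{|S|-1}EF_S^2$. Since $\int_0^1(1-p)p^{k-1}dp=1/(k(k+1))$, we obtain $E\int\langle q_I\rangle^2d\nu_\xi\le C\sigma^2$. This proves (\ref{VG}).

Now let $W=F^\circ/\sigma$, and let $f_a$ be the bounded solution of the Stein equation
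\[
f_a'(x)-xf_a(x)=\mathbf 1_{x\le a}-\mathsf N(a).
\]
It is known that $|f_a'|\le1$, and that $xf_a(x)$ is increasing and bounded by $1$ in absolute value \cite[Lemma 2.3]{CGS}. Thus $H(x)=xf_a(x)+\mathbf 1_{x>a}$ is increasing, $|H|\le2$, and
\[
|f_a(x+\delta)-f_a(x)-\delta f_a'(x)|\le\delta\,(H(x+\delta)-H(x)).
\]
Taking $Z=f_a(W)$ in (\ref{cov}), we get
\begin{equation}\label{stein}
|P\{W\le a\}-\mathsf N(a)|\le\frac{E|\Gamma^\circ|}{\sigma^2}+\frac4{3\sigma^2}E\int|Y_\omega|\,D_\omega F\,D_\omega H(W)\,d\nu .
\end{equation}
Exchanging the old and the new value of $\xi_e$, we write the last expectation as $E\int v_\omega\nabla_\omega H(W)d\nu$, where
\[
v_\omega=\int(|Y_\omega|+|Y_{\bar\omega}|)(D_\omega F-D_{\bar\omega}F)\,\mu_e(d\bar x),\qquad\bar\omega=(e,\bar x).
\]
The variable $v_\omega$ does not depend on $\xi_e$. Pair its Hoeffding component with index $S\setminus\{e\}$ with the component of $H(W)$ with index $S$. The Cauchy--Schwarz inequality with the weights $|S|^{\pm1}$ yields
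\[
\Big|E\int v_\omega\nabla_\omega H(W)d\nu\Big|^2\le\Var H(W)\int\big(Ev_\omega^2+\mathcal E(v_\omega)\big)d\nu .
\]
Under a move $\omega'$, the integrand of $v_\omega$ changes by at most
\[
C(|D_{\omega'}Y_\omega|+|D_{\omega'}Y_{\bar\omega}|)+(|Y_\omega|+|Y_{\bar\omega}|)\,|K(\omega,\omega')-K(\bar\omega,\omega')| .
\]
So the last integral is at most $C\sigma^2$ by (\ref{XY}) and Lemma \ref{l:K}(a). Together with (\ref{VG}) and (\ref{stein}), this gives $\Delta_n\le C/\sigma$. The second assertion of (ii) follows from (i).

For (iii), fix a small $\delta>0$. By Lemma \ref{l:var} there is $\tilde\varphi\in C_0^\infty$ with $\Var\mathcal N_n[\varphi-\tilde\varphi]\le\delta\sigma_n^2$ for large $n$. Since $d_n\to\infty$, the variance of $\mathcal N_n[\tilde\varphi]$ diverges. We apply (ii) to $\tilde\varphi$ and let $\delta\to0$. $\square$

\subsection{A concentration estimate}

In the rest of Section 2 the assumptions of Theorem \ref{t:rate} hold, so $\sigma^2\sim(n/b)V[\varphi]$ by Section 3. Let $\mathcal I_1$ and $\mathcal I_2$ be the sets of off-diagonal and diagonal pairs. Write
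\[
F^\circ=F_1+F_2,\qquad F_2=E\{F^\circ|\xi_{\mathcal I_2}\}.
\]
For $a=1,2$, construct $Y$ from $F_a$ by the first two formulas of (\ref{Y}), but always include in $I$ the pairs outside $\mathcal I_a$. Applying (\ref{cov}) conditionally on these pairs, we get
\begin{equation}\label{cova}
E\{F_aZ\}=E\int_{e\in\mathcal I_a}Y_\omega D_\omega Z\,d\nu_\xi .
\end{equation}
For $e\in\mathcal I_a$ define
\[
\Gamma_e(t)=\chi_e\int Y_\omega\,\ell_t(D_\omega F_a)\,d\mu_e,\qquad\ell_t(\delta)=\frac{e^{it\delta}-1}{it},\quad\ell_0(\delta)=\delta .
\]

\begin{lemma}\label{l:conc}
For $a=1,2$ and $|t|\le b/m_b$,
\[
E\int\Big|\sum_{e\in\mathcal I_a,\,e\ne f}D_{\omega'}\Gamma_e(t)\Big|^2\nu_\xi(d\omega')\le\frac{Cn}{b^3}.
\]
\end{lemma}

\textit{Proof.} For $a=1$ the relevant second differences are a restriction of $K$. For $a=2$ they are a conditional expectation of such a restriction. In both cases they satisfy Lemma \ref{l:K}(b), and we denote them by $K$ again.

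The kernel $\tilde K(\omega,\omega')=D_{\omega'}Y_\omega$ satisfies
\begin{equation}\label{tK}
\|\tilde K\|\le C/b,\qquad\int\tilde K^2(\omega,\omega')\nu_\xi(d\omega)\le C\theta_{\omega'}^2/b\quad(\chi_f\ne0).
\end{equation}
To see this, let $\tilde\xi$ coincide with $\xi$ on $I$ and be resampled elsewhere. Then $D_{\omega'}X^I_\omega$ vanishes for $f\notin I$, and for $f\in I$ it is the average of $D_{\omega'}\nabla_\omega F(\tilde\xi)$. The latter variable does not depend on $\tilde\xi_e$, so for $e\notin I$ we may multiply it by $\chi_e(\tilde\xi)$ without changing the average. On the support of $\nu_\xi$, the kernel $\tilde K$ is therefore an average of the kernels $K(\tilde\xi)$, centered in $x$, restricted to subsets of the support of $\nu_{\tilde\xi}$ and multiplied by bounded weights depending on $e$. Now (\ref{tK}) follows from Lemma \ref{l:K}(b).

For $e\ne f$ we have $D_{\omega'}\ell_t(D_\omega F_a)=e^{itD_\omega F_a}\ell_t(K)$. Since $|\ell_t(K)|\le|K|$ and $|\ell_t(K)-K|\le|t|K^2$, the sum in the lemma equals
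\[
\int_{e\in\mathcal I_a}\Big(Y_\omega e^{itD_\omega F_a}K+\ell_t(D_\omega F_a)\tilde K+O(|tY_\omega|K^2)+O(|K\tilde K|)\Big)\nu_\xi(d\omega).
\]
By Lemma \ref{l:first} and (\ref{std}), $E\int_{e\in\mathcal I_a}(Y_\omega^2+(D_\omega F_a)^2)d\nu_\xi\le Cn/b$. Hence the first two terms contribute at most $Cn/b^3$. By the Schur test with the weight $\theta^2$, the kernel $K^2(\omega,\omega')$ has norm at most $Cm_b/b^2$. As $|t|\le b/m_b$, the third term also contributes at most $Cn/b^3$. The integral of the fourth term is at most $C\theta_{\omega'}^2/b$, and $\int\theta^4d\nu\le Cn/b$. $\square$

\subsection{Proof of Theorem \ref{t:rate}}

Put $\epsilon_0=(nb)^{-1/2}$, $\epsilon=m_b\epsilon_0$ and $\sigma_a^2=EF_a^2$. Then $c\epsilon_0\le\epsilon\to0$ and $\sigma_1^2+\sigma_2^2=\sigma^2$.

\medskip
\textit{The diagonal part.} We may assume $u(0)>0$, since otherwise $F_2=0$. We write $i$ for the pair $(i,i)$ and put
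\[
\bar h_i=E\varphi'(M)_{ii},\quad\zeta_i=F_2-E_iF_2,\quad Y_i=Y_{(i,\xi_i)},\quad c_i=E_i\{Y_i\zeta_i\}.
\]
Then $F_2=\sum_iY_i$, $\sum_iEc_i=\sigma_2^2$, and $|\zeta_i|+|Y_i|\le C(|\xi_i|+b^{-1/2})$.

The derivative of $F_2$ in $\xi_i$ is $\partial_iF_2=E\{\varphi'(M)_{ii}|\xi_{\mathcal I_2}\}$. By (\ref{std}) and (\ref{ES}),
\[
\sum_i\Var\partial_iF_2\le Cn/b,\qquad \zeta_i=\xi_iE_i\partial_iF_2+O(\xi_i^2+b^{-1}).
\]
Hence $\sum_iE(\zeta_i-\bar h_i\xi_i)^2\le Cn/b^2$. By Jensen's inequality the same bound holds with $Y_i$ in place of $\zeta_i$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{ci}
\sum_iE(c_i-s_{ii}\bar h_i^2)^2\le\frac{Cn}{b^3},\qquad
\sum_iE\big|E_i\{Y_i\zeta_i^2\}-\bar h_i^3E\xi_i^3\big|\le\frac{Cn}{b^2}.
\end{equation}
By Lemma \ref{l:lln} below, $n^{-1}\sum_i(\bar h_i-a_1/2)^2\to0$. This proves $\sqrt n\gamma_n\to\gamma$. It also shows that $(b/n)\sigma_2^2\to u(0)a_1^2/4$, so that $\sigma_1^2\ge c\sigma^2$ by our assumption on $V[\varphi]$.

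Let $R=\sum_i\chi_ic_i^\circ$. Since $ER=0$ and $\chi_ic_i=\Gamma_i(0)$, Lemma \ref{l:conc}, (\ref{ci}) and (\ref{ES}) give $ER^2\le Cn/b^3$. Write
\[
E\{(F_2-it\sigma_2^2)e^{itF_2}\}=itE\{Re^{itF_2}\}+\sum_iE\big\{e^{itE_iF_2}E_i\{(Y_i-itEc_i-it\chi_ic_i^\circ)e^{it\zeta_i}\}\big\}.
\]
Expand $e^{it\zeta_i}$. The terms of first order in $t$ cancel, and the inner expectation equals
\[
-\tfrac12t^2E_i\{Y_i\zeta_i^2\}+O\big(t^2|c_i^\circ|b^{-1/2}+|t|^3b^{-2}\big).
\]
Also, $Ee^{itE_iF_2}=Ee^{itF_2}+O(|t|b^{-1/2})$. In view of (\ref{ci}), the function $\phi_2(\tau)=Ee^{i\tau F_2/\sigma}$ therefore satisfies
\[
\phi_2'(\tau)=-\big(\sigma_2^2\sigma^{-2}\tau+\tfrac i2\gamma_n\tau^2\big)\phi_2(\tau)+O\big(\epsilon_0(|\tau|+|\tau|^3)\big).
\]
Solving this equation, we obtain for all real $\tau$
\begin{equation}\label{phi2}
\phi_2(\tau)=\exp\Big(-\frac{\sigma_2^2\tau^2}{2\sigma^2}-\frac{i\gamma_n\tau^3}6\Big)+O\big(\epsilon_0(\tau^2+\tau^4)\big).
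\end{equation}

\medskip
\textit{The off-diagonal part.} Let $\Gamma(t)=\sum_{e\in\mathcal I_1}\Gamma_e(t)$. By Lemma \ref{l:first},
\[
\sum_eE|\Gamma_e(t)|^2\le Cn/b^3,\qquad |E\Gamma(t)-\sigma_1^2|\le C|t|nm_b/b^2 .
\]
We set $t=\tau/\sigma$ and consider $|\tau|\le T=c_1/\epsilon$, with $c_1>0$ small. Then $|t|\le b/m_b$, and Lemma \ref{l:conc} gives
\begin{equation}\label{Gt}
\mathcal E(\Gamma(t))\le C\epsilon_0^2\sigma^4,\qquad
\kappa(\tau):=\frac{E\Gamma(t)}{\sigma^2}=\frac{\sigma_1^2}{\sigma^2}+O(\epsilon|\tau|),\qquad\Re\kappa(\tau)\ge c .
\end{equation}
Let $\Theta$ be any function of the diagonal entries with $|\Theta|=1$. Applying (\ref{cova}) to $Z\Theta e^{itF_1}$, we get
\begin{equation}\label{ibp}
E\{F_1Z\Theta e^{itF_1}\}=itE\{\Gamma(t)Z\Theta e^{itF_1}\}+O\big(\sigma\mathcal E(Z)^{1/2}\big).
\end{equation}
We use this identity twice. First take $Z=\Gamma^\circ(t)$, and split $\Gamma(t)=E\Gamma(t)+\Gamma^\circ(t)$ on the right. By (\ref{Gt}) and the Cauchy--Schwarz inequality,
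\[
|\tau|\sigma^{-2}\,|E\{\Gamma^\circ(t)\Theta e^{itF_1}\}|\le C(\epsilon_0+|\tau|\epsilon_0^2)\le C\epsilon_0 .
\]
By (\ref{Gt}), the left side is also at most $C\epsilon_0|\tau|$. Next take $Z=1$ in (\ref{ibp}). We find that $\phi(\tau)=E\{\Theta e^{i\tau F_1/\sigma}\}$ satisfies
\[
\phi'(\tau)=-\tau\kappa(\tau)\phi(\tau)+O(\epsilon_0\min(|\tau|,1)),
\]
uniformly in $\Theta$. We solve this equation up to a given $\tau$, using $\Re\kappa\ge c$, and then choose $\Theta=e^{i\tau F_2/\sigma}$. For $W=F^\circ/\sigma$ and $|\tau|\le T$ this gives
\begin{equation}\label{cf}
Ee^{i\tau W}=\phi_2(\tau)\exp\Big(-\int_0^\tau y\kappa(y)dy\Big)+O\big(\epsilon_0\min(\tau^2,|\tau|^{-1})\big).
\end{equation}

\medskip
\textit{Conclusion.} Since $\gamma_n^2\le C/n\le C\epsilon_0$, relations (\ref{phi2}), (\ref{Gt}) and (\ref{cf}) imply for $|\tau|\le T$ that
\[
\Big|Ee^{i\tau W}-e^{-\tau^2/2}\Big(1-\frac{i\gamma_n\tau^3}6\Big)\Big|\le C\epsilon\min(\tau^2,|\tau|^{-1}).
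\]
By Esseen's smoothing inequality \cite[Section XVI.3]{F}, the left side of (\ref{edge}) is at most $C/T$ plus the integral of the last left side over $[-T,T]$ against $d\tau/|\tau|$. This proves (\ref{edge}). Assertion (a) follows because $m_b=o(b^{1/2})$ when $E|w|^5<\infty$. Assertion (b) follows because $m_b\le Ew^6$. $\square$

\subsection{Proof of Theorem \ref{t:sharp}}

In both cases $a_2\ne0$ and $Ew^4>1$, so Theorem \ref{t:rate} gives the upper bounds.

(a) For a symmetric matrix with independent, symmetrically distributed entries bounded by $\beta$, \cite[Corollary 3.12]{BvH} gives
\[
P\Big\{\|M\|\ge3\max_i\Big(\sum_jEM_{ij}^2\Big)^{1/2}+t\Big\}\le ne^{-ct^2/\beta^2}.
\]
Hence $\mathcal N_n=\Tr M^2$ outside an event of probability $ne^{-cb}=o(1/n)$. The variable $b\Tr M^2$ is integer valued and has variance $O(nb)$. By Chebyshev's inequality it has an atom of mass at least $c(nb)^{-1/2}$. Thus $\Delta_n\ge c'(nb)^{-1/2}$.

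(b) Here $m_b\asymp b^{3-\alpha/2}$, so $\epsilon_0=o(\epsilon)$. We have $\varphi(x)=\Im(x-i)^{-1}$, and (\ref{Phiz}) below gives $\Phi(x)=-c'x^2/(1+c''x^2)$ with $c',c''>0$. Therefore
\[
\lambda_n:=\sigma^{-3}\sum_{i<j}E\Phi^3(M_{ij})\quad\text{satisfies}\quad|\lambda_n|\asymp\sigma^{-3}nb^{1-\alpha/2}\asymp\epsilon .
\]
By Lemma \ref{l:one} below and the bound $Eh_e^4\le Cb^{-2}$,
\[
E\int_{e\in\mathcal I_1}|D_\omega F-\Phi(x)|^3d\nu_\xi\le Cnb^{-2}+o(nb^{1-\alpha/2})=o(nb^{1-\alpha/2}).
\]
Since $E\Phi(\xi_e)=O(1/b)$, the same bound holds for $\nabla_\omega F$, and hence for $Y_\omega$. We expand $\ell_t$, using $|D_\omega F|\le C$ and $\sigma\to\infty$. Uniformly for bounded $\tau$, this gives $\kappa(\tau)=\sigma_1^2/\sigma^2+i\tau\lambda_n/2+o(\epsilon)$. By (\ref{cf}),
\[
Ee^{i\tau W}=e^{-\tau^2/2}(1-i\lambda_n\tau^3/6)+o(\epsilon).
\]
Integrate this relation against a nonzero smooth function $\ge0$ supported in $[1,2]$. We obtain a Schwartz function $f$ with $|Ef(W)-\int f\,d\mathsf N|\ge c\epsilon$. The left side is at most $\|f'\|_{L^1}\Delta_n$. $\square$

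\section{Variance}

We approximate $F$ by an explicit sum of orthogonal terms. Let $P_0$ be the identity matrix, and for $k\ge1$ let
\[
(P_k)_{ij}=\sum M_{ii_1}M_{i_1i_2}\cdots M_{i_{k-1}j},
\]
where the sum runs over paths with $k+1$ distinct vertices. In particular $(P_k)_{ii}=0$. For $k\ge3$ let $Z_k=\sum_{\mathcal C}\prod_{e\in\mathcal C}\xi_e$, where $\mathcal C$ runs over unoriented simple cycles of length $k$. Then $Z_k-Z_k^e=\xi_e(P_{k-1})_{ij}$ for $e=(i,j)$. By the convergence of Riemann sums,
\begin{equation}\label{Zk}
\frac bnEZ_k^2\to\frac{u^{*k}(0)}{2k}.
\end{equation}
Let $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. These polynomials are orthonormal with respect to $\rho_{sc}$, and $2\varphi'=\sum_{k\ge1}ka_kU_{k-1}$ in $L^2(\rho_{sc})$.

\begin{lemma}\label{l:lln}
If $f$ is Lipschitz and $f_k=\int fU_k\rho_{sc}$, then for each $L\ge1$
\[
\frac1nE\Big\|f(M)-\sum_{k<L}f_kP_k\Big\|_2^2\to\sum_{k\ge L}f_k^2 .
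\]
In particular, $n^{-1}\sum_iE|f(M)_{ii}-f_0|^2\to0$.
\end{lemma}

\textit{Proof.} Replace $w$ by a bounded standardized function $\tilde w$ of $w$, and put $\vartheta=Ew\tilde w$. In the norm $(n^{-1}E\|\cdot\|_2^2)^{1/2}$, this changes $f(M)$ by $O((1-\vartheta)^{1/2})$ by (\ref{std}). By the orthogonality of distinct paths, it changes $P_k$ by $O((1-\vartheta^k)^{1/2})$. So we may assume that $w$ is bounded.

In $n^{-1}E\Tr P_kM^m$, a closed walk contributes only if it passes each of its edges at least twice. The walks with $v$ vertices contribute $O(b^{v-1-(k+m)/2})$. Thus only doubled trees survive, and by (\ref{lim}) each of their shapes has the limiting weight $1$. The shapes correspond to Dyck paths of length $k+m$ whose first $k$ steps go up. The number of such paths is $\int x^mU_k\rho_{sc}$, because $xU_k=U_{k+1}+U_{k-1}$. Also, $n^{-1}E\Tr P_kP_l\to\delta_{kl}$.

It follows that $n^{-1}E\|U_k(M)-P_k\|_2^2\to0$. The case $k=0$ of the count gives the convergence of all spectral moments. Hence $n^{-1}E\Tr(f-\sum_{k<L}f_kU_k)^2(M)\to\sum_{k\ge L}f_k^2$, which proves the first claim. The second follows by letting $L\to\infty$. $\square$

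\medskip
Let $g=g(z)=\int(x-z)^{-1}\rho_{sc}(x)dx$, $\Im z>0$. Then $z=-g-g^{-1}$, and the function $(\cdot-z)^{-1}$ has the coefficients $a_k=2(-g)^kg'/g$. For this function (\ref{Phi}) becomes
\begin{equation}\label{Phiz}
\Phi(x)=-\partial_z\log(1-x^2g^2).
\end{equation}
For $|x|\le1$ this follows by summing the series. For $|x|>1$ it follows from the identity $(1-x^2g^2)(1-x^{-2}g^2)=g^2(x+x^{-1}-z)(-x-x^{-1}-z)$.

\begin{lemma}\label{l:one}
Let $\varphi=\Im(\cdot-z)^{-1}$ with $z$ fixed, and put $h_e=\varphi'(M^e)_{ij}$ for off-diagonal $e=(i,j)$. There are bounded variables $\delta_e$, independent of $\xi_e$, such that $\sum_eE\delta_e^2=o(nb)$ and, for all $\omega=(e,x)$,
\[
|F(\xi^\omega)-F^e-\Phi(x)-2xh_e\mathbf 1_{|x|\le1}|\le C\delta_e\min(x^2,1).
\]
\end{lemma}

\textit{Proof.} Let $G=(M^e-z)^{-1}$. Let $\delta_e$ be the sum of the norms of the $2\times2$ blocks of $G-g$ and $G^2-g'$ with indices $i,j$. Replacing $M^e$ by $M$ changes $\delta_e$ by $O(|\xi_e|)$. The relation $\sum_eE\delta_e^2=o(nb)$ then follows from Lemma \ref{l:lln} for the diagonal entries, and from $\|(M-z)^{-k}\|_2^2\le Cn$, $k=1,2$, for the others.

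By (\ref{std}), the left side in the lemma is always at most $C\min(x^2,1)$. So we may assume that $\delta_e$ is small. Inserting the entry $x$ changes the trace of the resolvent by $-\partial_z\log d$, where
\[
d=(1+xG_{ij})^2-x^2G_{ii}G_{jj}=(1-x^2g^2)(1+\zeta).
\]
Since $\Im g>0$, we have $|1-x^2g^2|\ge c(1+x^2)$. Hence $|\zeta|+|\partial_z\zeta|\le C\delta_e\min(|x|,1)$, and $\partial_z\zeta=2x(G^2)_{ij}+O(\delta_ex^2)$ for $|x|\le1$. It remains to use (\ref{Phiz}) and $h_e=-\Im(G^2)_{ij}$. $\square$

\begin{proposition}\label{p:app}
Let $\varphi\in\mathcal H_s$, $s>3/2$, and put
\[
S_L=\sum_{i<j}\Phi(M_{ij})+\frac{a_1}2\Tr M+\sum_{k=3}^Lka_kZ_k .
\]
Then, for each $R$,
\[
\lim_{L\to\infty}\limsup_n\frac{\Var(F-S_L)}{d_n}=0,\qquad
\lim_{L\to\infty}\limsup_n\frac bnE\Var\{F-S_L|\mathcal B_R\}=0 .
\]
\end{proposition}

\textit{Proof.} We have $\sum k^2a_k^2\le C\|\varphi\|_s^2$, and hence $|\Phi(x)|\le C\|\varphi\|_s\min(x^2,1)$. By Lemma \ref{l:var} and (\ref{Zk}), both upper limits in $n$ are at most $C_R\|\varphi\|_s^2$, uniformly in $L$. The translates of a Poisson kernel span a dense subspace of $\mathcal H_s$, because its Fourier transform has no zeros. So it suffices to consider $\varphi=\Im(\cdot-z)^{-1}$.

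Put $Z=F-S_L$. By the Efron--Stein inequality, $\Var Z\le\sum_eE(Z-Z^e)^2$. The same sum with the additional factors $\mathbf 1\{|w_e|\le R\}$ bounds $E\Var\{Z|\mathcal B_R\}$. For off-diagonal $e$, Lemma \ref{l:one} gives
\begin{equation}\label{three}
Z-Z^e=\xi_e\Big(2h_e-\sum_{k=3}^Lka_k(P_{k-1})_{ij}\Big)-2\xi_eh_e\mathbf 1_{|\xi_e|>1}+O(\delta_e\min(\xi_e^2,1)).
\end{equation}
Expanding the resolvent to second order in $\xi_e$, we get $h_e=E_e\varphi'(M)_{ij}+O(1/b)$. So the expression in the large parentheses, which does not depend on $\xi_e$, equals
\[
E_e\Big(2\varphi'(M)-\sum_{k=1}^Lka_kP_{k-1}\Big)_{ij}+O(1/b).
\]
By Lemma \ref{l:lln}, the first term of (\ref{three}) contributes at most $C(n/b)(\sum_{k>L}k^2a_k^2+o(1))$. The second contributes $o(n/b)$, because $\sum_eEh_e^2\le Cn$ and $E\{\xi_e^2\mathbf 1_{|\xi_e|>1}\}=o(1/b)$. The third contributes $o(d_n)$, and $o(n/b)$ if $|w_e|\le R$ is imposed.

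For diagonal $e$ we have $Z-Z^e=\xi_e(\varphi'(M^e)_{ii}-a_1/2)+O(\min(\xi_e^2,|\xi_e|))$. By Lemma \ref{l:lln} and (\ref{std}), these terms contribute $o(n/b)$. $\square$

\medskip
\textit{Proof of Theorem \ref{t:two}(i).} The centered summands of $S_L$ belong to different Hoeffding components. So the first formula follows from Proposition \ref{p:app} and (\ref{Zk}).

Conditioning on $\mathcal B_R$ preserves the Hoeffding components. With $\vartheta_R=E(E\{w_e|\mathcal B_R\})^2$, the limit of $(b/n)E\Var\{S_L|\mathcal B_R\}$ is therefore
\[
\frac{a_2^2}2E\Var\{w_e^2|\mathcal B_R\}\int u^2+(1-\vartheta_R)\frac{u(0)a_1^2}4+\frac12\sum_{k=3}^L(1-\vartheta_R^k)\,k\,u^{*k}(0)a_k^2 .
\]
As $R\to\infty$, we have $\vartheta_R\to0$ and $E\Var\{w_e^2|\mathcal B_R\}\to Ew^4-1$. Since $\sigma_n^2\ge E\Var\{F|\mathcal B_R\}$, the lower bound follows by letting $L\to\infty$ and then $R\to\infty$. $\square$

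\medskip
If $Ew^4<\infty$, then $d_n\asymp n/b$, and by dominated convergence $v^{-2}\Var\Phi(v^{1/2}w)\to a_2^2(Ew^4-1)$ as $v\downarrow0$. Hence $(b/n)\sigma_n^2\to V[\varphi]$. Under the tail assumption of Corollary \ref{cor}(c) we have $d_n\asymp nb^{1-\alpha/2}\gg n/b$ and
\[
v^{-\alpha/2}\Var\Phi(v^{1/2}w)\to c\alpha\int_0^\infty\Phi^2(x)x^{-\alpha-1}dx .
\]
Summing over $v=s_{ij}$ gives the variance stated there. By (\ref{Phi}), $\Phi\equiv0$ exactly when the even part of $\varphi$ is constant, that is, when $\varphi$ is odd.

Parts (a) and (c) of Corollary \ref{cor} now follow from Theorem \ref{t:two}(iii), or from Chebyshev's inequality when the limiting variance is zero. Part (b) follows from Theorem \ref{t:two}(i) and (ii), since $V[\varphi]=\infty$ in that case.

\section{Auxiliary results}

We pass from resolvents to general test functions as follows. Define $\psi_\eta$ by $\widehat\psi_\eta(k)=(\eta k)^6e^{-\eta|k|}\widehat\varphi(k)$. Taking Fourier transforms, one checks that
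\begin{equation}\label{rep}
\varphi(x)=\frac8{15\pi}\int_0^\infty\frac{d\eta}\eta\int\psi_\eta(\lambda)\,\Im\frac1{x-\lambda-i\eta}\,d\lambda .
\end{equation}
We may assume that $r,s<6$. Then
\begin{equation}\label{psi}
\|\psi_\eta\|_{L^2}\le C\min(\eta^s,1)\|\varphi\|_s,\qquad
\|\psi_\eta\|_{L^1}+\|\psi_\eta\|_{L^\infty}\le C\min(\eta^r,1)\quad(\varphi\in\Lambda_r).
\end{equation}
The first bound follows from Plancherel's theorem. For the second, note that $\psi_\eta$ is the convolution of $\varphi$ with a rescaled sixth derivative of the Poisson kernel. This derivative decays as $|x|^{-8}$ and has vanishing moments up to order five, so Taylor's formula applies. Below $z=\lambda+i\eta$ and $G=(M-z)^{-1}$.

\medskip
\textit{Proof of Lemma \ref{l:K}.} The bound on $D_\omega F$ follows from (\ref{std}).

Let $B,B'$ be the changes of $M$ caused by $\omega,\omega'$, and let $v,v'$ be their norms. Put $G_\omega=(M+B-z)^{-1}$, and let $\Pi_e$ be the projection on the coordinates of $e$. If $\chi_e\ne0$, then $v\le|x|+Cb^{-1/2}$, and so
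\begin{equation}\label{mom}
\int v^2d\mu_e\le C/b,\qquad\int v^4d\mu_e\le C/b^2,\qquad\int v^4\theta_\omega^2d\mu_e\le Cm_b/b^3 .
\end{equation}
The last two bounds require $Ew^4<\infty$ and are used only in part (b). Each index belongs to $O(b)$ pairs $e$.

Let $K_z$ be the kernel $K$ for $F=\Tr G$. For $e\ne f$ we have
\[
K_z=-\partial_z\log\frac{\det(1+G_\omega B')}{\det(1+GB')}=\Tr(1-N)^{-1}\partial_zN,
\]
where, by the resolvent identity,
\begin{equation}\label{N}
N=-\Pi_f(G_\omega-G)(B'-B'G_{\omega'}B')=\Pi_fG_\omega BG_{\omega'}B' .
\end{equation}
This matrix acts in a space of dimension at most two. We use the submultiplicative norm $\|N\|_*=\|N\|+\eta\|\partial_zN\|$, which is at most $2/\eta$ for a resolvent. A rank estimate gives $|K_z|\le8/\eta$. Considering separately the cases $\|N\|_*\le1/2$ and $\|N\|_*>1/2$, we get
\begin{equation}\label{Kz}
|K_z|\le C\eta^{-1}\min(1,\|N\|_*),\qquad|K_z-\partial_z\Tr N|\le C\eta^{-1}\|N\|_*^2 .
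\end{equation}

\textit{Operator norms.} Put $A_{\omega\omega'}=\|\Pi_fG_\omega\Pi_e\|_*$. By (\ref{N}), $\|N\|_*\le vv'A_{\omega\omega'}A_{\omega'\omega}$. Summing over the rows of $G_\omega\Pi_e$ and $\eta G_\omega^2\Pi_e$ and using (\ref{mom}), we obtain
\begin{equation}\label{ward}
\int (v')^{2m}A_{\omega\omega'}^2\,\nu_\xi(d\omega')\le Cb^{1-m}\|G_\omega\Pi_e\|_2^2,\qquad m=1,2 .
\end{equation}
For functions $a,a'$ of unit norm in $L^2(\nu_\xi)$ we use the inequality
\begin{equation}\label{schur}
2|a_\omega a'_{\omega'}|(vv')^mA_{\omega\omega'}A_{\omega'\omega}\le|a_\omega|^2(v')^{2m}A_{\omega\omega'}^2+|a'_{\omega'}|^2v^{2m}A_{\omega'\omega}^2 .
\end{equation}
By the spectral theorem, $\int\|G_\omega\Pi_e\|_2^2d\lambda\le2\pi/\eta$. So the case $m=1$ shows that the kernel $\int|K_z|d\lambda$ has norm at most $C\eta^{-2}$. By (\ref{rep}) and the $L^\infty$ bound in (\ref{psi}), $\|K\|\le C$ for $r>2$.

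For (b) we use the second bound of (\ref{Kz}). Its right side is at most $C\eta^{-3}(vv')^2A_{\omega\omega'}A_{\omega'\omega}$. By (\ref{ward}) and (\ref{schur}) with $m=2$, this kernel has norm at most $C\eta^{-5}/b$.

The main term is $\partial_z\Tr G_\omega BG_{\omega'}B'$. Extending it to $e=f$ adds a block diagonal kernel of norm at most $C\eta^{-3}/b$. The bilinear form of the extended kernel is $\partial_z\Tr R_aR_{a'}$, where
\[
R_a=\int a_\omega G_\omega B\,d\nu_\xi=G\int a_\omega B\,d\nu_\xi-\int a_\omega G_\omega BGB\,d\nu_\xi .
\]
By (\ref{mom}), the first matrix on the right has Hilbert--Schmidt norm at most $C\eta^{-1}b^{-1/2}$. Only the pairs $e$ containing $i$ contribute to the $i$th column of the second matrix. The squared norm of this column is thus at most
\[
\eta^{-4}\Big(\int_{e\ni i}|a_\omega|v^2d\nu_\xi\Big)^2\le C\eta^{-4}b^{-1}\int_{e\ni i}|a_\omega|^2d\nu_\xi .
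\]
Hence $\|R_a\|_2\le C(\eta^{-1}+\eta^{-2})b^{-1/2}$, and the same bound holds for $\eta\,\partial_zR_a$. Altogether $\|K_z\|\le C(\eta^{-3}+\eta^{-5})/b$. By (\ref{rep}) and the $L^1$ bound in (\ref{psi}), $\|K\|\le C/b$ for $r>5$.

\textit{Row bounds.} Fix $\omega$. The matrices $G_\omega-G$ and $G_\omega^2-G^2$ have rank at most four. Their singular value decompositions provide numbers $\beta_k\ge0$ such that, for $f=(k,l)$,
\begin{gather*}
\|\Pi_f(G_\omega-G)\Pi_f\|_*\le\beta_f:=\beta_k+\beta_l,\\
\sum_k\beta_k=\|G_\omega-G\|_1+\eta\|G_\omega^2-G^2\|_1\le C\eta^{-1}\min(1,v/\eta).
\end{gather*}
Namely, a term $\varsigma\,pq^*$ of either decomposition adds $\varsigma(|p_k|^2+|q_k|^2)/2$ to $\beta_k$. By (\ref{N}), $\|N\|_*\le\beta_f(v'+2(v')^2/\eta)$. So (\ref{Kz}) gives
\[
|K_z|^2\le C\eta^{-2}\big(\beta_f^2(v')^2+\beta_f(v')^2/\eta\big)\le C\eta^{-3}\beta_f(v')^2 .
\]
Therefore $\int|K_z|^2\nu_\xi(d\omega')\le C\eta^{-4}$. Minkowski's inequality, (\ref{rep}) and (\ref{psi}) complete the proof of (a).

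For (b), use the second bound of (\ref{Kz}) when $v'\le\eta$ and the first one when $v'>\eta$. This yields
\[
|K_z|\le2v'|(G_\omega^2-G^2)_{kl}|+C\eta^{-2}\beta_f(v')^2 .
\]
If $\chi_e\ne0$, then $\sum_k\beta_k\le C\theta_\omega(\eta^{-1}+\eta^{-2})$. By (\ref{mom}), for $m=0,1$,
\[
\int|K_z|^2\theta_{\omega'}^{2m}\,\nu_\xi(d\omega')\le C(\eta^{-2}+\eta^{-4})^2\,\frac{\theta_\omega^2}b\Big(\frac{m_b}b\Big)^m .
\]
Another application of Minkowski's inequality finishes the proof. $\square$

\medskip
\textit{Proof of Lemma \ref{l:first}.} For $i\ne j$ we have $G_{ij}=-G_{ii}\sum_{k\ne i}M_{ik}G^{(i)}_{kj}$, where $G^{(i)}$ is the resolvent of the minor without the $i$th row and column. This minor is independent of the $i$th row. Hence $E|G_{ij}|^4\le C\eta^{-8}b^{-2}$, and the same holds for $M^e$. Applying (\ref{rep}) to $\varphi'$, we get $Eh_e^4\le Cb^{-2}$. By (\ref{std}),
\[
|F(\xi^\omega)-F^e|\le C\min(1,|xh_e|+x^2).
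\]
The stated bounds follow from this inequality, from $E\min(\xi_e^6,1)\le Cm_bb^{-3}$, and from Jensen's inequality. $\square$

\medskip
\textit{Proof of Lemma \ref{l:var}.} Let $\Var_p$ be the variance with respect to the $p$th row and column, all other entries being fixed. The Efron--Stein inequality for the vectors $(M_{pj})_{j\ge p}$ implies $\Var F\le\sum_pE\Var_pF$.

Suppose first that the entries of this row are independent, have arbitrary means, and satisfy $E(M_{pj}^\circ)^4\le\varkappa\Var M_{pj}$. In particular $\Var M_{pj}\le\varkappa$. We claim that
\begin{equation}\label{row}
\Var_pF\le C\varkappa\|\varphi\|_s^2 .
\end{equation}
Let $y$ be the off-diagonal part of the row. Put $A=z-M_{pp}+y^TG^{(p)}y$, and let $\bar A$ be its average over the row. Then $\Tr G-\Tr G^{(p)}=-A'/A$ and
\[
|A'|\le1+\|G^{(p)}y\|^2=\eta^{-1}\Im A,\qquad
\Big|\frac{A'}A-\frac{\bar A'}{\bar A}\Big|\le\frac{|A'-\bar A'|+\eta^{-1}|A-\bar A|}{|\bar A|}.
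\]
For a fixed complex symmetric matrix $Q$, separating the linear, diagonal and off-diagonal terms in $y^\circ$ gives
\[
\Var(y^TQy)\le C\varkappa\Big(\|QEy\|^2+\sum_{j,k}|Q_{kj}|^2\Var y_j\Big)=C\varkappa E\|Qy\|^2 .
\]
Hence $\Var_pA+\eta^2\Var_pA'\le C\varkappa\eta^{-1}\Im\bar A$, and
\[
\Var_p\Tr G\le C\varkappa\eta^{-3}\Im(-1/\bar A).
\]
The function $-1/\bar A$ is the Stieltjes transform of a probability measure, so $\int\Im(-1/\bar A)d\lambda=\pi$. By (\ref{rep}),
\[
(\Var_pF)^{1/2}\le C\varkappa^{1/2}\int_0^\infty\|\psi_\eta\|_{L^2}\,\eta^{-5/2}d\eta .
\]
In view of (\ref{psi}), this proves (\ref{row}) for $s>3/2$.

Conditionally on $\mathcal B_R$, the entries are independent, and each is either constant or bounded by $CRb^{-1/2}$. So (\ref{row}) holds with $\varkappa=CR^2/b$, which proves the second bound of the lemma.

For the first bound, replace each $w_{pj}$ in the $p$th row and column by $w_{pj}\mathbf 1\{|w_{pj}|\le b^{1/2}\}$. By (\ref{std}), the mean square of the change of $F$ is at most
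\[
C\|\varphi'\|_{L^\infty}^2E\{w^2\mathbf 1_{|w|>b^{1/2}}\}\le C\|\varphi\|_s^2d_n/n .
\]
For large $b$, the truncated row satisfies the hypothesis of (\ref{row}) with $\varkappa=Cd_n/n$. Summation over $p$ completes the proof. $\square$

\end{document}
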